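\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Sc}{{\cal S}}
\newcommand{\M}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\U}{{\cal U}}
\newcommand{\V}{{\cal V}}
\newcommand{\TT}{{\cal T}}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}

\begin{document}

\title{Existence of marginally outer trapped tubes without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersson, Mars and Simon proved that a strictly stable marginally outer
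trapped surface (MOTS) is contained in a marginally outer trapped tube
(MOTT). We remove the stability hypothesis and allow the stability operator
to have a kernel of any dimension. In a smooth spacetime, a closed connected
MOTS lies in a smooth MOTT as soon as the source term $W$ of the Raychaudhuri
equation is non-zero at one of its points. Under the null energy condition it
is enough that the expansion of the outgoing null hypersurface does not
vanish to infinite order. The tube is then smooth away from an arbitrarily
small part of the initial surface. In the analytic category it follows that,
under this energy condition, every MOTS lies in a tube. We also give a normal
form for the evolution of any stable MOTS in a prescribed foliation, and show
that in a generic foliation all embedded MOTS with $W\not\equiv0$ propagate,
apart from countably many pair creations and annihilations. Examples show
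that the energy condition cannot be omitted and that the loss of smoothness
does occur.
\end{abstract}

\section{Introduction}

In a dynamical spacetime black holes are usually located by means of
marginally outer trapped surfaces (MOTS), the closed spacelike surfaces of
codimension two with vanishing outgoing null expansion. Unlike the event
horizon, a MOTS can be found on a single slice. To follow a black hole in
time one needs in addition that the MOTS belongs to a hypersurface foliated
by such surfaces, a marginally outer trapped tube (MOTT).

The basic existence result is due to Andersson, Mars and Simon
\cite{AMS05,AMS08}. They consider a foliation $\Sigma_t$, a MOTS
$\Sc_0\subset\Sigma_0$, and the stability operator $L$, which is the
linearization of the expansion within $\Sigma_0$. If $\Sc_0$ is strictly
stable, meaning that the principal eigenvalue $\lambda$ of $L$ is positive,
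then $\Sc_0$ lies in a MOTT with leaves in the $\Sigma_t$
\cite[Theorem 9.2]{AMS08}. Their proof works whenever $L$ is invertible.

Many MOTS of interest are not strictly stable. In black hole mergers one
finds unstable MOTS at which a higher eigenvalue of $L$ passes through zero
\cite{PBH}. In de Sitter spacetime all MOTS are unstable, and Mars,
Rossdeutscher, Simon and Steinbauer \cite{MRSS} obtained tubes of high genus
there from special families of constant mean curvature surfaces.

What is known when $L$ has a kernel involves the function
$W=|\chi|^2+\Ric(l,l)$, where $l$ is the outgoing null normal and $\chi$ is
its second fundamental form. Andersson, Mars, Metzger and Simon
\cite[Proposition 5.1]{AMMS} constructed a MOTT tangent to $\Sigma_0$ when
$\lambda=0$, the null energy condition holds and $W\not\equiv0$. Booth, Cox
and Okpala \cite{BCO} studied saddle-node, transcritical and pitchfork
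bifurcations of MOTS, and Xie and Prasad \cite{XP} analysed the fold at which
a common horizon forms. These descriptions presuppose non-degeneracy
conditions on the bifurcation. If $W$ has no zeros at all, the problem is
elementary, because each nearby null hypersurface has a unique marginal
section. This is how holographic screens are built \cite{BE}, and the
resulting freedom in the direction of the tube was used by Senovilla
\cite{Sen}. In four-dimensional vacuum, however, $W$ has zeros on every
orientable MOTS other than a torus, since $\chi$ is trace-free.

We show here that no condition on the spectrum of $L$ is needed for a tube to
exist. The relevant quantity is the order $m$ to which the expansion of the
outgoing null hypersurface vanishes at $\Sc_0$. One has $m=1$ exactly when
$W\not\equiv0$, and the null energy condition forces $m$ to be odd or
infinite. Our main result, Theorem \ref{main}, states that {\it every MOTS of
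finite odd order is an interior leaf of a tube}. Outside an arbitrarily small
region of the surface, the tube is smooth and its leaves lie in the given
slices. Over that region the leaves may depart from the slices, and if $m>1$
the tube may be only a topological hypersurface at the points of $\Sc_0$
there. We call such a tube a weak MOTT. It follows that in an analytic
spacetime obeying the null energy condition {\it every} analytic MOTS lies in
a weak MOTT, which can be taken smooth unless both $W\equiv0$ and $\lambda=0$
(Corollary \ref{analytic}). In that exceptional case a smooth tube need not
exist. In de Sitter spacetime every MOTS lies in a smooth MOTT (Corollary
\ref{dS}).

The proof treats the lapse as an unknown. By unique continuation, a change of
the lapse in a small ball compensates for the whole cokernel of $L$. Similar
localized corrections are familiar from gluing constructions \cite{Kap}. The
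lapse may have to change sign in the ball, so that the surfaces obtained
could cross each other. We separate them with an element of the kernel of
$L$, which is available precisely when there is a cokernel.

Two further theorems concern tubes whose leaves lie entirely in the slices.
Theorem \ref{stable} treats every stable MOTS in a prescribed foliation under
the null energy condition, without the hypothesis $W\not\equiv0$ of
\cite{AMMS}. Theorem \ref{generic} shows that in a generic foliation of a
fixed spacetime the fold is the only degeneracy of embedded MOTS with
$W\not\equiv0$. This is modelled on White's bumpy metrics theorem \cite{Wh}.
Costa e Silva and Espinoza \cite{CE} obtained generic non-degeneracy of MOTS
by varying the initial data, whereas here the spacetime is not changed.

All our existence results are local in time. We do not decide whether a MOTS
of infinite order with non-invertible $L$, in a non-analytic spacetime
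obeying the null energy condition, always lies in some tube.

Section \ref{basic} fixes the terminology. Section \ref{expansion} describes
the expansion of nearby surfaces and defines the order, and section
\ref{elliptic} contains the linear theory. The existence theorems are proved
in section \ref{existence}. Prescribed and generic foliations are the subject
of sections \ref{prescribed} and \ref{genfol}. Section \ref{examples} gives
the examples, with a calculation deferred to the appendix.

\section{Definitions and notation}
\label{basic}

Throughout, $(\M,g)$ is a smooth time-oriented spacetime of dimension
$n\ge3$, and $\Sc$ is a closed connected manifold of dimension $n-2$. A
surface is a smooth spacelike immersion of $\Sc$ together with a future
directed null normal $l$. We write $\chi(X,Y)=g(\nabla_Xl,Y)$ for tangent
vectors $X,Y$, and
$$
\theta=\mathrm{tr}\,\chi,\qquad W=|\chi|^2+\Ric(l,l).
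$$
The surface is a MOTS if $\theta=0$. The null energy condition (NEC) requires
$\Ric(k,k)\ge0$ for all null $k$, and implies $W\ge0$. It is assumed only
where stated.

We work in a tubular neighbourhood $\V$ of a given MOTS $\Sc_0$. If $\Sc_0$
is only immersed, $\V$ is a neighbourhood of the zero section of the normal
bundle, with all structures pulled back by the exponential map. Thus $\Sc_0$
is always embedded in $\V$. A reference foliation consists of the level sets
$\Sigma_t$ of a smooth function $t$ with $t=0$ and $l(t)>0$ on $\Sc_0$. Its
leaves may have any causal character. Such functions always exist on $\V$. We
scale null normals so that $l(t)=1$.

\begin{definition}
Let $I$ be an interval containing $0$, and let $\Phi:\Sc\times I\to\V$ be an
injective map such that each $\Phi(\cdot,s)$ is a MOTS and
$\Phi(\cdot,0)=\Sc_0$. We call $\Phi$ a {\bf weak MOTT} if these leaves and
their null normals depend continuously on $s$ in the $C^\infty$ topology. It
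is a {\bf smooth MOTT} if moreover $\Phi$ is a smooth immersion, and it is
{\bf adapted} to the foliation if $\Phi(\Sc,s)\subset\Sigma_s$ for all $s$.
If $0$ is an interior point of $I$, then $\Sc_0$ is an {\bf interior leaf}.
\end{definition}

A weak MOTT is locally a topological hypersurface foliated by smooth MOTS. A
smooth MOTT is a MOTT in the sense of \cite{AMS08}.

Let $v$ be the normal to $\Sc_0$ which is tangent to $\Sigma_0$ and satisfies
$g(v,l)=1$. By \cite[Lemma 3.2]{AMS08}, the variation of $\theta$ along
$fv+\tau l$ is
\begin{equation}
\label{var}
\delta_{fv+\tau l}\,\theta=Lf-W\tau .
\end{equation}
Here the stability operator $L$ equals $-\Delta_{\Sc_0}$ plus lower order
terms with smooth real coefficients.

\section{The expansion of nearby surfaces}
\label{expansion}

We use the coordinates of \cite[Lemma 6.1]{AMS08}. After shrinking $\V$, its
points are labelled by $(t,r,x)$, with $x\in\Sc$ and $(t,r)$ near the origin
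of $\R^2$. The level sets of $r$ are null hypersurfaces with generator
$\partial_t$, and on $\Sc_0=\{t=r=0\}$ one has $\partial_t=l$ and
$\partial_r=v$.

For small functions $f,\tau$ on $\Sc$, let $\Theta(f,\tau)$ be the expansion
of the graph
$$
r=f(x),\qquad t=\tau(x)
$$
with respect to the null normal close to $\partial_t$. This is a quasilinear
second order expression with smooth coefficients, and it is elliptic in $f$.
For fixed $0<\alpha<1$ it defines a smooth map from a neighbourhood of zero
in $C^{2,\alpha}\times C^{2,\alpha}$ to $C^{0,\alpha}$, whose derivative at
zero is (\ref{var}). The solutions which we obtain below from the implicit
function theorem depend smoothly on finitely many parameters, as elements of
$C^{2,\alpha}$. Schauder theory, applied to the equation and to its parameter
derivatives, shows that they are jointly smooth in $x$ and the parameters. We
use this without further comment.

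Let $\vartheta(t,x)$ be the expansion of the null hypersurface $\NN=\{r=0\}$
with respect to $\partial_t$. The expansion of a section of $\NN$ at a point
depends only on that point, so
\begin{equation}
\label{cut}
\Theta(0,\tau)(x)=\vartheta(\tau(x),x).
\end{equation}

\begin{definition}
The {\bf order} of $\Sc_0$ is the least $m\ge1$ for which
$\partial_t^m\vartheta(0,\cdot)\not\equiv0$. It is infinite if there is no
such $m$.
\end{definition}

For finite order, Taylor's theorem gives a smooth function $\tilde w$ with
\begin{equation}
\label{w}
\vartheta(t,x)=-t^m\,\tilde w(t,x),\qquad w:=\tilde w(0,\cdot)\not\equiv0 .
\end{equation}
Rescaling or reparametrizing the generators of $\NN$ multiplies $w$ by a
positive function. Hence the order does not depend on the foliation.

\begin{lemma}
\label{odd}
The order is $1$ if and only if $W\not\equiv0$, and then $w=W$. If the NEC
holds and the order $m$ is finite, then $m$ is odd and $w\ge0$.
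\end{lemma}

\begin{proof}
Along a null hypersurface whose generator satisfies $\nabla_ll=\kappa l$, the
Raychaudhuri equation reads
\begin{equation}
\label{ray}
l(\theta)=\kappa\theta-W .
\end{equation}
Evaluating it on $\Sc_0$ gives the first claim. Under the NEC the function
$\vartheta\exp(-\int_0^t\kappa)$ is non-increasing in $t$ and vanishes at
$t=0$. Thus $t^{m+1}\tilde w=-t\vartheta\ge0$ for both signs of $t$, which
gives the second claim.
\end{proof}

\section{Kernel and cokernel of the stability operator}
\label{elliptic}

We write $\la\cdot,\cdot\ra$ for the $L^2$ product of $\Sc_0$, and a dagger
for adjoints with respect to it. We need three known facts.

First, $L$ and $L^\dagger$ have a common real principal eigenvalue $\lambda$,
with one-dimensional eigenspaces spanned by positive functions $\phi$ and
$\phi^\dagger$. If $\lambda>0$, $Lf\ge0$ and $f\not\equiv0$, then $f>0$
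\cite[Lemmas 4.1 and 4.2]{AMS08}. The MOTS is called stable if $\lambda\ge0$.

Second, $L:C^{2,\alpha}\to C^{0,\alpha}$ is Fredholm of index zero, and its
range is the orthogonal complement of $\ker L^\dagger$. We fix real
orthonormal bases $\phi_1,\dots,\phi_d$ of $\ker L$ and $\psi_1,\dots,\psi_d$
of $\ker L^\dagger$. The orthogonal complement of $\ker L$ in $C^{2,\alpha}$
is denoted by $E$.

Third, since $\Sc$ is connected, an element of $\ker L$ or $\ker L^\dagger$
which vanishes on a non-empty open set vanishes identically. This is the
unique continuation theorem of Aronszajn \cite{Ar}.

\begin{lemma}
\label{gram}
Let $\rho\ge0$ be continuous and not identically zero. Then the matrix
$\la\psi_j,\rho\psi_i\ra$ is positive definite. If $\rho$ is smooth, the map
$$
E\times\R^d\to C^{0,\alpha},\qquad (e,a)\mapsto Le-\rho\sum_ia_i\psi_i
$$
is an isomorphism.
\end{lemma}

\begin{proof}
If $\psi\in\ker L^\dagger$ and $\la\psi,\rho\psi\ra=0$, then $\psi$ vanishes
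on an open set, so $\psi=0$. For a given right hand side, the products with
the $\psi_j$ therefore determine $a$ uniquely. The remaining equation has a
unique solution $e\in E$.
\end{proof}

The next lemma provides the leading term of the tube. The function $N$ will
play the role of a lapse.

\begin{lemma}
\label{lead}
Let $m$ be odd, let $w$ be smooth, and let $U$ be a non-empty open set on
which $w$ has no zeros. Suppose that $d\ge1$. Then there are an open ball $B$
with $\overline B\subset U$ and smooth functions $N,u$ on $\Sc$ such that
$$
Lu=wN^m,\qquad N=1\ \text{ outside }B,\qquad u\ne0\ \text{ on }\overline B .
$$
\end{lemma}

\begin{proof}
By unique continuation we can choose a coordinate ball $B$ with
$\overline B\subset U$ and $\phi_1\neq0$ on $\overline B$. Let $\zeta\ge0$,
$\zeta\not\equiv0$ be smooth with compact support in $B$, and put
$\beta_i=\zeta w\psi_i$. Consider the smooth map
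$$
P:C^0(\Sc)\to\R^d,\qquad P_j(N)=\la\psi_j,wN^m\ra .
$$
By Lemma \ref{gram} with $\rho=\zeta w^2$, there is a function
$b=1+\sum c_i\beta_i$ such that $wb$ is orthogonal to all $\psi_j$. Since $m$
is odd, $b$ has a continuous real $m$-th root $N_*$, and $P(N_*)=0$.

It remains to smooth $N_*$. The derivatives of $P$ at $N_*$ in the directions
$\beta_i$ form the matrix $m\la\psi_j,\zeta w^2N_*^{m-1}\psi_i\ra$. The
weight $\zeta w^2N_*^{m-1}$ is non-negative. It is positive where $\zeta$ is
positive but small, because $b$ is close to $1$ there. So the matrix is
invertible. By the implicit function theorem, every $N'$ which is uniformly
close enough to $N_*$ can be corrected to a zero $N=N'+\sum c_i'\beta_i$ of
$P$. As $N_*-1$ has compact support in $B$, we may take $N'$ smooth and equal
to $1$ outside $B$. Then $N$ has the same two properties.

Since $P(N)=0$, the equation $Lu=wN^m$ has a smooth solution. After adding a
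large multiple of $\phi_1$, this solution has no zeros on $\overline B$.
\end{proof}

A positive $N$ can be found under the following condition:
\begin{equation}
\label{P}
\text{no non-zero }\psi\in\ker L^\dagger\text{ satisfies }w\psi\ge0
\text{ on all of }\Sc .
\end{equation}

\begin{lemma}
\label{positive}
If (\ref{P}) holds, then for any $m\ge1$ there are smooth functions $N>0$ and
$u$ with $Lu=wN^m$. Condition (\ref{P}) holds if $\lambda\neq0$ and $w>0$ on
a dense set.
\end{lemma}

\begin{proof}
The vectors $(\la\psi_j,wb\ra)_j$, with $b$ smooth and positive, form a
convex subset of $\R^d$. If this set did not contain the origin, some
non-zero linear functional would be non-negative on it. This would give a
non-zero $\psi\in\ker L^\dagger$ with $\la\psi,wb\ra\ge0$ for all $b>0$, and
so $w\psi\ge0$, contrary to (\ref{P}). Hence $wb$ is in the range of $L$ for
some $b>0$, and we take $N=b^{1/m}$.

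If $\lambda\ne0$ and $\psi\in\ker L^\dagger$ is non-zero, then
$\lambda\la\psi,\phi\ra=\la L^\dagger\psi,\phi\ra=0$. Therefore $\psi$ is
negative on a non-empty open set, and this set meets $\{w>0\}$.
\end{proof}

\section{Existence of MOTTs}
\label{existence}

We first show that solutions of the leading order equation $Lu=wN^m$ extend
to families of MOTS.

\begin{proposition}
\label{family}
Let $\Sc_0$ have finite order $m$. Let $N$, $u$ and $\zeta\ge0$ be smooth
functions with $Lu=wN^m$ and $\zeta wN\not\equiv0$. Suppose that $m$ is odd
or that $N>0$. Then there are smooth families $u_s,N_s$, $|s|<\eps$, with
$u_0=u$, $N_0=N$ and $N_s=N$ outside the support of $\zeta$, such that
$$
\Theta(s^mu_s,\,sN_s)=0 .
$$
\end{proposition}

\begin{proof}
For $a\in\R^d$ put $N_{(a)}=N+\zeta w\sum a_i\psi_i$. For $(s,e,a)$ near the
origin of $\R\times E\times\R^d$ define
$$
H(s,e,a)=\int_0^1D_f\Theta\big(\sigma s^m(u+e),\,sN_{(a)}\big)(u+e)\,d\sigma
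-N_{(a)}^m\,\tilde w(sN_{(a)},\cdot).
$$
This is a smooth map into $C^{0,\alpha}$. By (\ref{cut}), (\ref{w}) and the
fundamental theorem of calculus,
$$
s^mH(s,e,a)=\Theta\big(s^m(u+e),\,sN_{(a)}\big).
$$
At $s=0$ we have $H(0,e,a)=L(u+e)-wN_{(a)}^m$. This vanishes for $(e,a)=0$,
and its derivative there is
$$
(e,a)\mapsto Le-m\,\zeta w^2N^{m-1}\sum_ia_i\psi_i .
$$
By hypothesis the weight $m\zeta w^2N^{m-1}$ is non-negative and not
identically zero, so this map is an isomorphism by Lemma \ref{gram}. The
implicit function theorem gives $e(s),a(s)$ with $H(s,e(s),a(s))=0$. We set
$u_s=u+e(s)$ and $N_s=N_{(a(s))}$.
\end{proof}

We can now state the main result. It assumes neither stability nor an energy
condition.

\begin{theorem}
\label{main}
Let $(\M,g)$ be a smooth spacetime with a reference foliation $\Sigma_t$, and
let $\Sc_0\subset\Sigma_0$ be an immersed MOTS of finite odd order $m$. Let
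$U\subset\Sc$ be any non-empty open set on which $w$ has no zeros. Then
$\Sc_0$ is an interior leaf of a weak MOTT $\Phi:\Sc\times(-\eps,\eps)\to\V$
with the following properties.
\begin{enumerate}
\item $\Phi$ is a smooth map, and it is an immersion outside $U\times\{0\}$.
\item $\Phi(x,s)\in\Sigma_s$ for all $s$ and all $x\notin U$.
\item If $m=1$, then $\Phi$ is a smooth MOTT.
\item If $L$ is invertible, then $\Phi$ is a smooth adapted MOTT.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor}
Every MOTS with $W\not\equiv0$ is an interior leaf of a smooth MOTT. If the
NEC holds, every MOTS of finite order is an interior leaf of a weak MOTT with
properties 1 and 2.
\end{corollary}

\begin{proof}
We apply Proposition \ref{family} and define, in the coordinates $(t,r,x)$,
\begin{equation}
\label{Phi}
\Phi(x,s)=\big(sN_s(x),\ s^mu_s(x),\ x\big).
\end{equation}
This is a smooth map whose leaves are MOTS, and it preserves $x$. It is
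therefore injective if each plane curve
$\gamma_x(s)=(sN_s(x),s^mu_s(x))$ is injective, and it is an immersion at
$(x,s)$ if $\gamma_x'(s)\neq0$.

If $d=0$, take $N=\zeta=1$ and $u=L^{-1}w$. There are no parameters $a_i$, so
$N_s=1$ and all assertions follow. This is the situation of \cite{AMS08}.

If $d\ge1$, take $B$, $N$ and $u$ from Lemma \ref{lead}. By continuity $N$ is
not identically zero in $B$, so we can choose $\zeta\ge0$ supported in $B$
with $\zeta wN\not\equiv0$. For $x\notin B$ we have $N_s(x)=1$, and the first
component of $\gamma_x$ is $s$. For $x\in\overline B$ the second component
has derivative
$$
s^{m-1}\big(m\,u_s(x)+s\,\partial_su_s(x)\big).
$$
Since $u$ has no zeros on the compact set $\overline B$, the bracket has no
zeros on $\overline B\times(-\eps,\eps)$ if $\eps$ is small. As $m-1$ is
even, the second component is strictly monotone. Its derivative is non-zero
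for $s\ne0$, and also for $s=0$ if $m=1$. This proves the theorem. The
corollary follows from Lemma \ref{odd}.
\end{proof}

Under condition (\ref{P}) one obtains a smooth tube for every finite order,
by keeping the initial slice and choosing a suitable positive lapse.

\begin{theorem}
\label{lapse}
Let $\Sc_0\subset\Sigma_0$ be a MOTS of finite order $m$ which satisfies
(\ref{P}). Then $\Sc_0$ is an interior leaf of a smooth MOTT transverse to
$\Sigma_0$. This MOTT is adapted to a foliation of a neighbourhood of $\Sc_0$
in $\V$ which has $\Sigma_0$ as its initial leaf. If $m=1$, condition
(\ref{P}) is also necessary for the existence of a smooth MOTT transverse to
$\Sigma_0$ along $\Sc_0$.
\end{theorem}

\begin{proof}
Take $N>0$ and $u$ from Lemma \ref{positive}, and apply Proposition
\ref{family} with $\zeta=1$. For small $s$ we have $\partial_s(sN_s)>0$, so
(\ref{Phi}) is a smooth MOTT transverse to $\Sigma_0$. For the same reason
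the equation $t=t'N_{t'}(x)$ defines a smooth function $t'$ near $\Sc_0$. Its
level sets form the required foliation.

Conversely, let $m=1$. The normal velocity of a transverse tube at $\Sc_0$ is
$uv+Nl$ with $N$ nowhere zero, hence of one sign. By (\ref{var}), $Lu=WN$,
and so $\la\psi,WN\ra=0$ for all $\psi\in\ker L^\dagger$. If $W\psi\ge0$,
this forces $W\psi\equiv0$, and then $\psi=0$ by unique continuation.
\end{proof}

For the next statement note that, by (\ref{var}), $L$ does not depend on the
slice through $\Sc_0$ when $W\equiv0$.

\begin{corollary}
\label{analytic}
In a real analytic spacetime satisfying the NEC, every real analytic MOTS is
an interior leaf of a weak MOTT. It is an interior leaf of a smooth MOTT,
except possibly when $W\equiv0$ and $\lambda=0$.
\end{corollary}

\begin{proof}
Near each point of $\Sc_0$ we may use an analytic null normal and an affine
parameter on $\NN$. The expansion of $\NN$ is then analytic. If the order is
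infinite, it follows that $\vartheta$ vanishes near $\Sc_0$, and $\NN$ itself
is a smooth MOTT. If the order is finite, Corollary \ref{cor} gives a weak
MOTT, and a smooth one if $W\not\equiv0$. Moreover $w\ge0$ is locally a
positive multiple of an analytic function. Since $\Sc$ is connected and
$w\not\equiv0$, we have $w>0$ on a dense set. For $\lambda\ne0$, Lemma
\ref{positive} and Theorem \ref{lapse} therefore give a smooth MOTT.
\end{proof}

\begin{corollary}
\label{dS}
In a spacetime of constant curvature, in particular in de Sitter spacetime,
every MOTS is an interior leaf of a smooth MOTT.
\end{corollary}

\begin{proof}
Here $W=|\chi|^2$. If $\chi\not\equiv0$, use Corollary \ref{cor}. Otherwise
note that the null Weingarten map of $\NN$ satisfies $\chi'=-\chi^2$ in an
affine parametrization. It vanishes on $\Sc_0$, hence on $\NN$, and $\NN$ is
a smooth MOTT.
\end{proof}

\section{Stable MOTS in a prescribed foliation}
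\label{prescribed}

For stable MOTS one can keep all leaves in the given slices. As in
\cite{AMMS}, the time need not be monotone along the tube. We use surfaces of
constant expansion, as Galloway \cite{Ga} did within a single slice. The
additional observation is that, in suitable coordinates, the reduced equation
inherits the monotonicity of the Raychaudhuri equation exactly.

\begin{theorem}
\label{stable}
Let the NEC hold and let $\Sc_0\subset\Sigma_0$ be a stable MOTS. Then a
neighbourhood of $\Sc_0$ is smoothly fibred by surfaces
$\Sc_{t,y}\subset\Sigma_t$, $|t|\le\eps$, $|y|\le\delta$, with
$\Sc_{0,0}=\Sc_0$, and there is a smooth function $G(t,y)$ with
$$
G(0,0)=0,\qquad\partial_tG\le0,
$$
such that $\Sc_{t,y}$ is a MOTS if and only if $(t,y)$ lies in $Z=\{G=0\}$.
Every MOTS which lies in a slice and is sufficiently $C^{2,\alpha}$-close to
$\Sc_0$ is one of these. For suitable $\eps,\delta>0$ the following holds.
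\begin{enumerate}
\item Each segment $y=\mathrm{const}$ contained in $Z$ corresponds to a
smooth null MOTT on which $W\equiv0$.
\item Either the origin lies on such a segment, or $Z$ is connected and meets
every line $y=\mathrm{const}$.
\item If $\Sc_0$ has finite order, $Z$ is the graph of a continuous function
$t=T(y)$. Thus $\Sc_0$ is an interior leaf of a locally unique weak MOTT all
of whose leaves lie in slices.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\la\phi^\dagger,1\ra=1$. The operator
\begin{equation}
\label{aug}
C^{2,\alpha}\times\R\to C^{0,\alpha}\times\R,\qquad
(e,c)\mapsto\big(Le-c,\ \la\phi^\dagger,e\ra\big)
\end{equation}
has index zero. If $(e,c)$ is in its kernel, pairing $Le=c$ with
$\phi^\dagger$ gives $c=0$. As $\lambda\ge0$, $e$ is then a multiple of
$\phi$, and $\la\phi^\dagger,e\ra=0$ gives $e=0$. So (\ref{aug}) is an
isomorphism. For small constants $t,s$ the system
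\begin{equation}
\label{const}
\Theta(f,t)=h,\qquad\la\phi^\dagger,f\ra=s
\end{equation}
therefore has a unique small solution $f(t,s)\in C^{2,\alpha}$,
$h(t,s)\in\R$. At the origin $\la\phi^\dagger,\partial_sf\ra=1$ and
$L\partial_sf=\partial_sh=\lambda$. Hence $\partial_sf>0$: for $\lambda>0$
this is the maximum principle, and for $\lambda=0$ the function $\partial_sf$
is a positive multiple of $\phi$. The graphs of the $f(t,s)$ in $\Sigma_t$
thus fibre a neighbourhood of $\Sc_0$. By uniqueness in (\ref{const}), the
nearby MOTS in slices are exactly the fibres with $h=0$.

Put $A=D_f\Theta(f(t,s),t)$ and consider the operator
$(e,\mu)\mapsto(A^\dagger e-\mu\phi^\dagger,\la e,1\ra)$, of index zero. At
the origin it is injective. Indeed, $L^\dagger e=\mu\phi^\dagger$ implies
that $e$ is a multiple of $\phi^\dagger$ (if $\lambda=0$, pair with $\phi$
first to get $\mu=0$), and $\la e,1\ra=0$ then gives $e=0$ and $\mu=0$. So
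for small $(t,s)$ there are $\psi$ and $\mu$, smooth in $(t,s)$, with
$A^\dagger\psi=\mu\phi^\dagger$ and $\la\psi,1\ra=1$. At the origin
$\psi=\phi^\dagger$, so $\psi>0$ for small $(t,s)$. By construction,
\begin{equation}
\label{ann}
\la\psi,Ae\ra=0\quad\text{whenever}\quad\la\phi^\dagger,e\ra=0 .
\end{equation}

Now move a fibre into the neighbouring slices along its outgoing null
geodesics. Its graph function changes at a rate $\nu$, which is a smooth
function of $(x,t,f,df)$ and vanishes if $f\equiv0$. The expansion of the
fibre is constant, so the tangential motion of the generators does not
contribute to its derivative. Hence (\ref{ray}) gives
$\partial_t\Theta+A\nu=\kappa h-W$, where $\kappa$ and $W$ now refer to the
fibre. Define a vector field on the $(t,s)$ plane and a function on $\Sc$ by
$$
X=\partial_t+\la\phi^\dagger,\nu\ra\,\partial_s,\qquad e=Xf-\nu .
$$
Applying $X$ to (\ref{const}) we find
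\begin{equation}
\label{Ae}
Ae=Xh-\kappa h+W,\qquad\la\phi^\dagger,e\ra=0,
\end{equation}
and (\ref{ann}) yields
$$
Xh=\la\psi,\kappa\ra\,h-\la\psi,W\ra .
$$
Let $y$ be the function with $Xy=0$ and $y=s$ at $t=0$. In the coordinates
$(t,y)$ we have $X=\partial_t$. With $J=\exp(-\int_0^t\la\psi,\kappa\ra\,dt)$
and $G=Jh$ we obtain
\begin{equation}
\label{mono}
\partial_tG=-J\,\la\psi,W\ra\le0 .
\end{equation}

On a segment $y=\mathrm{const}$ in $Z$, (\ref{mono}) gives $W\equiv0$. Then
$Ae=0$ by (\ref{Ae}). Since (\ref{aug}) stays injective when $L$ is replaced
by $A$, we get $e=0$. The tube swept out by the segment is thus tangent to
the null normals of its leaves, which proves point 1.

If the origin lies on no such segment, monotonicity gives
$G(\eps,0)<0<G(-\eps,0)$. For small $\delta$ the same inequalities hold for
all $|y|\le\delta$. The compact set $Z$ then projects onto $[-\delta,\delta]$
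with fibres which are points or intervals, so it is connected. This proves
point 2.

Finally let the order $m$ be finite. For $s=0$ the pair $(f,h)=(0,0)$ solves
(\ref{const}) up to the error $\vartheta=O(t^m)$. Hence $f(t,0)=O(t^m)$ in
$C^{2,\alpha}$, and
$$
h|_{s=0}=-t^mw+Lf(t,0)+O(t^{m+1}).
$$
Pairing with $\phi^\dagger$ gives
$h|_{s=0}=-t^m\la\phi^\dagger,w\ra+O(t^{m+1})$, where
$\la\phi^\dagger,w\ra>0$ by Lemma \ref{odd}. Since $\nu=O(|t|^m+|s|)$, the
orbit $y=0$ of $X$ satisfies $s=O(t^{m+1})$. So $G(t,0)$ has the same leading
term, and $\partial_t^mG\neq0$ near the origin. For small $\eps$ and $\delta$
there are thus no segments. By point 2, $Z$ is the graph of a function on
$[-\delta,\delta]$, and this function is continuous because $Z$ is compact.
\end{proof}

\begin{rmk}
We have $\partial_yG(0,0)=\lambda$ and
$\partial_tG(0,0)=-\la\phi^\dagger,W\ra$. The existence results of
\cite{AMS08} and \cite{AMMS} are the two cases in which $dG(0,0)\ne0$.
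\end{rmk}

\section{Generic foliations}
\label{genfol}

In this section MOTS are embedded and no energy condition is assumed. We
replace $t$ by $t+p\eta$, with $p$ a small parameter, and record two
consequences of (\ref{var}). The surface $\{r=0,\ t+p\eta=0\}$ has velocity
$-\eta l$ at $p=0$, so its expansion satisfies
\begin{equation}
\label{shift}
\partial_p\theta|_{p=0}=W\eta .
\end{equation}
If $\eta=r\,b(x)$ near $\Sc_0$, then $\Sc_0$ stays in a leaf and $v$ is
replaced by $v-pbl$. The stability operator becomes
\begin{equation}
\label{tilt}
L+p\,bW .
\end{equation}
Functions defined near $\Sc_0$ are extended to $\M$ with a cutoff.

\begin{proposition}
\label{tilting}
If $W\not\equiv0$, then $L+bW$ is invertible for an open and dense set of
$b\in C^\infty(\Sc)$. In particular, $\Sc_0$ lies in a smooth MOTT adapted to
an arbitrarily $C^\infty$-small perturbation of the given foliation.
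\end{proposition}

\begin{proof}
Openness is clear. Suppose $d\ge1$ and take $b=W\phi_1\psi_1$. Eliminating
the component in $E$ identifies the kernel of $L+pbW$, for small $p$, with
the kernel of a $d\times d$ matrix $p\la\psi_j,bW\phi_i\ra+O(p^2)$. By unique
continuation $\la\psi_1,bW\phi_1\ra=\int(W\phi_1\psi_1)^2>0$. So the kernel
has dimension less than $d$ for small $p\ne0$. After at most $d$ arbitrarily
small steps the operator is invertible. The same argument applies starting
from any $L+b_0W$, which proves density. The last claim follows from
(\ref{tilt}) and point 4 of Theorem \ref{main}.
\end{proof}

We now treat all MOTS at once. Let $\Omega\subset\M$ be open and relatively
compact. Let $\TT$ be the set of $t\in C^\infty(\M)$ which, on
$\overline\Omega$, have timelike gradient and increase to the future. With
the topology of $C^\infty$ convergence on compact sets, $\TT$ is an open
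subset of a separable Fr\'echet space, so its residual subsets are dense. A
MOTS is {\it admissible} for $t$ if it is embedded in $\Omega$, lies in a
level set of $t$, and has $W\not\equiv0$. It is a {\it fold} if the nearby
MOTS in level sets form a single smooth curve
$z\mapsto\Sc_z\subset\Sigma_{c(z)}$, passing through it at $z=0$, with
$c'(0)=0\neq c''(0)$. At a fold a pair of MOTS is created or annihilated.

\begin{theorem}
\label{generic}
For a residual set of $t\in\TT$, every admissible MOTS either has invertible
stability operator, and so lies in a smooth adapted MOTT, or is a fold. For
such $t$ there are at most countably many admissible folds.
\end{theorem}

\begin{proof}
Let $\Sc_0$ be admissible for $t_0\in\TT$, say with $t_0=0$ on $\Sc_0$, and
construct $r$ and $x$ from $t_0$. For $t$ in a neighbourhood $\U$ of $t_0$,
the functions $(t,r,x)$ are still coordinates near $\Sc_0$. Let
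$\Theta_t(f,c)$ be the expansion of $\{r=f,\ t=c\}$. If $\U$ and the closed
ball $D\subset\R\times\R^d$ about the origin are small, the implicit function
theorem solves
$$
\Theta_t(f,c)=\sum_j\Gamma_j\psi_j,\qquad\la\phi_i,f\ra=z_i
$$
uniquely for small $(f,\Gamma)$, for all $t\in\U$ and $(c,z)\in D$. This
defines smooth maps $\Gamma^t:D\to\R^d$. Along finite dimensional families
$t+\sum p_k\eta_k$ they are smooth in $(p,c,z)$, with derivatives which
depend continuously on $t$. The zeros of $\Gamma^t$ correspond to the MOTS
near $\Sc_0$ in level sets of $t$. At such a zero, the stability operator is
invertible if and only if $\partial_z\Gamma^t$ is. Likewise $d\Gamma^t$ is
onto if and only if the map $(f,c)\mapsto Lf-cW$ of that MOTS is onto. In
this case we call the MOTS regular.

{\it Step 1: generically all admissible MOTS are regular.} Take
$\eta_k=W\psi_k$, $k=1,\dots,d$. By (\ref{shift}), at $t_0$ and the origin of
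$D$ we have
$$
\partial_{p_k}\Gamma_j=\la\psi_j,W^2\psi_k\ra .
$$
This matrix is invertible by Lemma \ref{gram}. We shrink $\U$ and $D$ so that
it is invertible on all of $\U\times D$. For each $t\in\U$, the parametric
form of Sard's theorem then shows that $0$ is a regular value of
$\Gamma^{t+\sum p_k\eta_k}$ for almost all small $p$. The set of $t\in\U$ for
which $0$ is not a regular value of $\Gamma^t$ thus has empty interior. It is
closed in $\U$, since $D$ is compact, and so it is nowhere dense.

There are countably many diffeomorphism types of $\Sc$. The space of pairs
consisting of $t\in\TT$ and an admissible embedding with its null normal is
therefore second countable in the $C^\infty$ topology. Each choice of
$(\U,D)$ above accounts for a neighbourhood of $(t_0,\Sc_0)$ in this space,
and countably many such neighbourhoods cover it. Hence, outside a meagre set
of $t$, all admissible MOTS are regular.

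{\it Step 2: generically all regular degenerate MOTS are folds.} Suppose that
$\Sc_0$ is regular and that $L$ is not invertible. Then $d=1$. Take
$\eta_1=W\psi_1$ and $\eta_2=rb$ with $b=W\phi_1\psi_1$. By (\ref{shift}) and
(\ref{tilt}), at $t_0$ and the origin of $D$,
$$
\partial_{p_1}\Gamma=\int W^2\psi_1^2>0,\qquad\partial_{p_2}\Gamma=0,\qquad
\partial_{p_2}\partial_z\Gamma=\int(W\phi_1\psi_1)^2>0 .
$$
For the last formula, differentiate
$(L+p_2bW)\partial_zf=(\partial_z\Gamma)\psi_1$ in $p_2$, use
$\partial_zf=\phi_1$ at $p_2=0$, and pair with $\psi_1$. The argument of Step
1 now applies to the map $(\Gamma,\partial_z\Gamma):D\to\R^2$. It shows that,
outside a nowhere dense set of $t\in\U$, the Jacobian of this map is non-zero
at each of its zeros. There the Jacobian equals
$\partial_c\Gamma\,\partial_z^2\Gamma$. Solving $\Gamma=0$ for $c=c(z)$ near
such a point, we find $c'=0$ and
$c''=-\partial_z^2\Gamma/\partial_c\Gamma\ne0$ at the point, so the MOTS is a
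fold. Countably many of these neighbourhoods cover all regular degenerate
pairs, and we discard a second meagre set.

For the remaining $t$, each admissible fold has a neighbourhood which
contains no other fold, up to reparametrization. By second countability the
folds are countable.
\end{proof}

\section{Examples}
\label{examples}

Let $G(t,r)$ be smooth near the origin of $\R^2$, with $G(0,0)=0$. On the
product of a small neighbourhood of the origin with the unit sphere consider
\begin{equation}
\label{model}
g=2\,dt\,dr+a^2d\Omega^2,\qquad a=1+r-r^2+\int_0^tG(t',r)\,dt',
\end{equation}
with $\partial_t$ future directed. These coordinates are of the type used in
section \ref{expansion}. The round spheres have expansion $2G/a$. So
$\Sc_0=\{t=r=0\}$ is a MOTS, and by (\ref{var}) and spherical symmetry
$$
L=-\Delta+2\,\partial_rG(0,0),\qquad W=-2\,\partial_tG(0,0).
$$
Its other null expansion is non-zero. The following lemma is proved in the
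appendix.

\begin{lemma}
\label{modellemma}
Every MOTS of (\ref{model}) which is close to $\Sc_0$ meets the set
$\{G=0\}$. If $\partial_tG\le0$, the NEC holds near $\Sc_0$.
\end{lemma}

{\it A MOTS of even order need not lie in a tube.} Take $G=t^2+r^2$. Then
$\Sc_0$ is stable and has order $2$. By the lemma every nearby MOTS
intersects $\Sc_0$, so $\Sc_0$ is not a leaf of any weak MOTT. Hence the
parity assumption in Theorem \ref{main} and the NEC in Corollaries \ref{cor}
and \ref{analytic} cannot be omitted.

\medskip
{\it The exception in Corollary \ref{analytic} occurs.} Take $G=r^2-t^3$. The
metric is analytic and satisfies the NEC, and $\Sc_0$ has order $3$,
$W\equiv0$ and $\lambda=0$. Suppose that $\Sc_0$ were a leaf, possibly a
boundary leaf, of a smooth MOTT. Its leaves near $\Sc_0$ would be graphs
$(f_s,\tau_s)$ whose velocity $(\dot f,\dot\tau)$ at $s=0$ has no zeros. By
(\ref{var}), $\Delta\dot f=0$, so $\dot f$ is constant. If $\dot f\ne0$, then
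$G(\tau_s,f_s)=s^2\dot f^2+O(s^3)$. If $\dot f=0$, then $\dot\tau$ has no
zeros and $G(\tau_s,f_s)=-s^3\dot\tau^3+O(s^4)$. In both cases the leaves
with small $s\neq0$ miss $\{G=0\}$, contrary to the lemma. So the weak MOTT
of Theorem \ref{main} cannot be replaced by a smooth one, whatever foliation
is used.

\medskip
{\it Finite order is needed in point 3 of Theorem \ref{stable}.} Let $Z$ be
the closure of the graph
$$
t=r\sin\big(1/\sin(1/r)\big),\qquad r\neq0,\quad\sin(1/r)\ne0 .
$$
It meets each line $r=\mathrm{const}$ in a point or a segment, and it meets
$r=0$ only at the origin. Choose smooth functions $p_+,p_-\ge0$ which are
positive exactly on the open regions above and below $Z$, respectively, and
put
$$
G(t,r)=-\int_{-1}^tp_+(t',r)\,dt'+\int_t^1p_-(t',r)\,dt' .
$$
Near the origin, $\partial_tG\le0$ and $\{G=0\}=Z$. Since $dp_\pm$ vanishes
at the zeros of $p_\pm$, we have $dG(0,0)=0$. So the NEC holds and $\Sc_0$ is
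stable. The solutions of (\ref{const}) are the round spheres, and hence the
nearby MOTS in slices are the round spheres over $Z$. The graph oscillates
without limit as $r$ approaches any of the values $\pm1/(k\pi)$, and these
values accumulate at $0$. Therefore no non-constant path in $Z$ starts at the
origin, and $\Sc_0$ lies in no weak MOTT with leaves in slices. The slices
$t=\mathrm{const}$ are null, but the same argument applies to the spacelike
slices $t-r=\mathrm{const}$.

\appendix

\section{Proof of Lemma \ref{modellemma}}

Consider a graph $r=f(x)$, $t=\tau(x)$. At a critical point of $f$ its
induced metric is $a^2d\Omega^2$ and its null normal is
$\partial_t=\nabla(r-f)$. The expansion there is the tangential trace of
$\Hess(r-f)$. Since $\Hess\,r=a\,a_t\,d\Omega^2$ and $a_t=G$, at such a point
$$
\Theta(f,\tau)=-a^{-2}\Delta f+2a^{-1}G(\tau,f),
$$
where $\Delta$ is the Laplacian of the unit sphere. On a MOTS it follows that
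$G(\tau,f)\le0$ at a maximum of $f$ and $G(\tau,f)\ge0$ at a minimum. As the
sphere is connected, $G(\tau,f)$ has a zero.

For the second claim we use the standard formulas for a warped product over a
flat base. For $X,Y$ tangent to the $(t,r)$ plane and $e$ tangent to the
sphere, they give $\Ric(X,e)=0$ and
$$
\Ric(X,Y)=-\frac2a\,\Hess\,a(X,Y),\qquad
\Ric(e,e)=\frac{1-2aa_{tr}-2a_ta_r}{a^2}\,|e|^2 .
$$
A vector $k=k^t\partial_t+k^r\partial_r+e$ is null if $|e|^2=-2k^tk^r$. The
terms containing $a_{tr}$ then cancel, leaving
$$
\Ric(k,k)=-\frac2a\Big((k^t)^2a_{tt}+(k^r)^2a_{rr}\Big)
+\frac{1-2a_ta_r}{a^2}\,|e|^2 .
$$
We have $a_{tt}=\partial_tG\le0$, while $a_{rr}=-2$ and $a_t=0$ at the
origin. Every term is therefore non-negative near $\Sc_0$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AMS05} L. Andersson, M. Mars and W. Simon, Local existence of
dynamical and trapping horizons, {\em Phys. Rev. Lett.} {\bf 95}, 111102
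(2005).

\bibitem{AMS08} L. Andersson, M. Mars and W. Simon, Stability of marginally
outer trapped surfaces and existence of marginally outer trapped tubes,
{\em Adv. Theor. Math. Phys.} {\bf 12}, 853 (2008), arXiv:0704.2889.

\bibitem{PBH} D. Pook-Kolb, I. Booth and R. A. Hennigar, Ultimate fate of
apparent horizons during a binary black hole merger II, arXiv:2104.11344.

\bibitem{MRSS} M. Mars, C. Rossdeutscher, W. Simon and R. Steinbauer,
Marginally outer trapped tubes in de Sitter spacetime, arXiv:2407.10602.

\bibitem{AMMS} L. Andersson, M. Mars, J. Metzger and W. Simon, The time
evolution of marginally trapped surfaces, {\em Class. Quantum Grav.}
{\bf 26}, 085018 (2009), arXiv:0811.4721.

\bibitem{BCO} I. Booth, G. Cox and C. M. Okpala, Black hole evolutions:
Lessons from bifurcation theory, arXiv:2605.30458.

\bibitem{XP} Y.-C. Xie and V. Prasad, Universal structure of horizon
formation in generic binary black hole mergers, arXiv:2609.11819.

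\bibitem{BE} R. Bousso and N. Engelhardt, Proof of a new area law in general
relativity, arXiv:1504.07660.

\bibitem{Sen} J. M. M. Senovilla, On the stability operator for MOTS and the
`core' of black holes, arXiv:1210.3731.

\bibitem{Kap} N. Kapouleas, Complete constant mean curvature surfaces in
Euclidean three-space, {\em Ann. of Math.} {\bf 131}, 239 (1990).

\bibitem{Wh} B. White, The space of minimal submanifolds for varying
Riemannian metrics, {\em Indiana Univ. Math. J.} {\bf 40}, 161 (1991).

\bibitem{CE} I. P. Costa e Silva and V. L. Espinoza, On the genericity of
singularities in spacetimes with weakly trapped submanifolds,
arXiv:2406.09651.

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
{\em J. Math. Pures Appl.} {\bf 36}, 235 (1957).

\bibitem{Ga} G. J. Galloway, Rigidity of marginally trapped surfaces and the
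topology of black holes, {\em Comm. Anal. Geom.} {\bf 16}, 217 (2008),
arXiv:gr-qc/0608118.

\end{thebibliography}

\end{document}
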